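\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

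\begin{document}
\title[Filling in hyperconcave ends]{A short proof of the theorem of
Marinescu and Dinh on hyperconcave ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that hyperconcave ends of dimension at least two can be
compactified. It rests on a K\"ahler metric whose completeness yields global
holomorphic functions and whose finite volume closes the hole. Neither the
$\db$-Neumann problem nor an extension theorem for analytic sets is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the manifolds defined below.

\begin{defn}\label{def}
Let $X$ be a complex manifold of dimension $n\geqslant2$ and let
$\varphi:X\to(a_0,a)$ be smooth and proper, where
$-\infty\leqslant a_0<a\leqslant+\infty$. Write $X_t=\{\varphi<t\}$. If
$\varphi$ is strictly plurisubharmonic on $X_b$ for some $b\in(a_0,a]$, then
$X$ is a \emph{strongly pseudoconcave end}. The end is \emph{hyperconcave}
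when $a_0=-\infty$.
\end{defn}

A \emph{completion} of $X$ is a complex space $\widehat X$ containing $X$ as
an open subset, in which all the sets
$(\widehat X\smallsetminus X)\cup\{\varphi\leqslant t\}$, $t<a$, are compact.
When there is one, $X$ is said to be \emph{compactifiable}.

For $n\geqslant3$ a completion always exists, by work of Rossi \cite{Ro} and
Andreotti--Siu \cite{AS}. For $n=2$ there are ends which have none
\cite{AS,Gr,Ro}. Marinescu and Dinh showed that such ends are never
hyperconcave. Their result covers punctured neighbourhoods of isolated
singularities, as well as the cusps in the theorem of Siu and Yau \cite{SY}.

\begin{theorem}[{\cite[Th.\,1.2]{MD}}]\label{main}
Every hyperconcave end $X$ has a completion. When $\varphi$ is strictly
plurisubharmonic on all of $X$, there is a completion which is a normal Stein
space with finitely many singular points.
\end{theorem}

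Our purpose is to simplify the proof. The argument in \cite{MD} has two stages.
In the first, the $\db$-Neumann problem is solved on $X_t$. This gives peak
functions, which embed a thin collar of $\{\varphi=t\}$. In the second,
following \cite{AS}, the collar is filled by the Hartogs theorem for analytic
sets, and the filling is Stein by the solution of the Levi problem on complex
spaces. The uniqueness of Stein completions then allows $t\to-\infty$.
Brumberg and Leiterer \cite{BL} later obtained a Runge theorem and the
separation of points from interior estimates. They assume that $H^1(X,\cO)$ is
Hausdorff, and they fill the hole by the Harvey--Lawson theorem \cite{HL}.

We use none of these results. In the first stage we work on the whole of $X$
with a complete metric, so there is no boundary. One estimate, uniform in a
family of weights, produces all the functions we need, and they are globally
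defined. In the second stage we use that the metric has finite volume at the
concave end. Stokes' formula then has no term at that end, which forces the
image of $X_t$ under a holomorphic map to have analytic closure away from the
image of $\{\varphi=t\}$. Normalizing this closure, for a single value of $t$,
fills the hole.

Several ingredients are borrowed. The use of a negatively curved weight near
$\varphi=-\infty$ comes from \cite{MD}, where it is attributed to Berndtsson
and Siu; our Lemma \ref{basic} is a version without boundary of
\cite[Lemma 2.3]{MD}. The weak limit argument in Lemma \ref{uniform} adapts
that of H\"ormander \cite[\S3.4]{Ho}; see also Ohsawa \cite[Ch.\,2]{Oh}. The
cut-off in Lemma \ref{trace} is Gaffney's \cite{Ga}, and it plays the same role
as the cut-off in the extension of closed currents across pluripolar sets
\cite{Si}. Recovering an analytic set from power sums is a classical device,
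used for instance in \cite{HL}. All these steps are proved below, and only
textbook results are quoted.

The holomorphic functions are constructed in \S\ref{functions}. In
\S\ref{completion} we use them to build the completion.

\section{Construction of holomorphic functions}\label{functions}

The plan is to project a test function $h$ onto the holomorphic functions in a
weighted $L^2$ space. The weights will make $\db h$ small, while staying fixed
where we wish to approximate $h$. We therefore need an estimate for $\db$
whose constant does not depend on the weight.

Until the last step of the proof of Theorem \ref{main} we assume that
\begin{equation}\label{standing}
\varphi:X\to\R\ \text{ is smooth, proper and strictly plurisubharmonic.}
\end{equation}
We start with three forms of the maximum principle.

\begin{lemma}\label{max}
{\rm(i)} Let $u$ be a smooth strictly plurisubharmonic function on a complex
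manifold, and $A$ an analytic subset such that $A\cap\{u\geqslant s\}$ is
compact for all $s\in\R$. Then $A$ is discrete.

{\rm(ii)} If $F:X\to\C^N$ is holomorphic and $z\notin F(\{\varphi=t\})$, then
$F^{-1}(z)\cap X_t$ is discrete.

{\rm(iii)} If $f\in\cO(X)$, then $f(X_t)\subset f(\{\varphi=t\})$. In
particular, $f$ is bounded on $X_t$.
\end{lemma}

\begin{proof}
In (i), $u$ attains a maximum on each irreducible component of $A$, so it is
constant there. By strict plurisubharmonicity the component is a point. In
(ii), the set $F^{-1}(z)\cap X_t$ is open and closed in $F^{-1}(z)$, and (i)
applies with $u=\varphi$. Finally (iii) follows from (ii), because a fibre of
$f$ has dimension at least $n-1\geqslant1$ at each of its points.
\end{proof}

Let $\lambda:\R\to\R$ be a primitive of $3+\arctan$, and put
\begin{equation}\label{metric}
\omega=\ddb\lambda(\varphi)=(3+\arctan\varphi)\,\ddb\varphi
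+\frac{i\,\partial\varphi\wedge\db\varphi}{1+\varphi^2}\ \geqslant\ \ddb\varphi .
\end{equation}

\begin{lemma}\label{complete}
The K\"ahler metric $\omega$ is complete, and there are
$\theta_j\in\cC_0^\infty(X)$ with $0\leqslant\theta_j\leqslant1$,
$\theta_j\to1$ pointwise and $\sup\abs{d\theta_j}_\omega\to0$. Each $X_t$ has
finite volume.
\end{lemma}

\begin{proof}
The function $r=\operatorname{arsinh}\varphi$ is proper, and
$i\,\partial r\wedge\db r\leqslant\omega$. Hence $\omega$ is complete, and we
can take $\theta_j=\theta(r/j)$ with $\theta\in\cC_0^\infty(\R)$,
$0\leqslant\theta\leqslant1$, $\theta(0)=1$.

We have $\omega=d\sigma$ with
$\sigma=\frac i2\lambda'(\varphi)(\db\varphi-\partial\varphi)$. For a regular
value $s$, let $I(s)$ be the integral of $\sigma\wedge\omega^{n-1}$ over
$\{\varphi=s\}$, oriented as the boundary of $X_s$. Since
$d\varphi\wedge\sigma=\lambda'(\varphi)\,i\,\partial\varphi\wedge\db\varphi
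\geqslant0$, we have $I(s)\geqslant0$. For regular values $s<t$, Stokes'
formula gives
\[
\int_{\{s<\varphi<t\}}\omega^n=I(t)-I(s)\leqslant I(t).
\]
By Sard's theorem we can let $s\to-\infty$ and take $t$ as large as we like.
\end{proof}

Fix $c\in\R$ and a smooth plurisubharmonic function $\tau\geqslant0$ on $X$
which vanishes on $X_c$. Choose a smooth real function $\psi$ on $X$ with
\begin{equation}\label{weight}
\psi=-\lambda(\varphi)\ \text{ on }X_{c-2},\qquad
\ddb\psi+\Ric\omega\geqslant\omega\ \text{ on }\{\varphi>c-1\}.
\end{equation}
On the second set a convex, rapidly increasing function of $\varphi$ will do,
and nothing is required in between. For $k=0,1,2,\dots$ let $L^2_k$ be the
$L^2$ space of functions or forms for the scalar product
\[
(u,v)_k=\int_X\langle u,v\rangle_\omega\,e^{-\psi-k\tau}\,dV_\omega .
\]
Let $T_k$ be the closure, for these norms, of the operator $\db$ on
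$\cC_0^\infty(X)$. Its kernel consists of holomorphic functions. Its adjoint
$T_k^*$ is the formal adjoint of $\db$, acting on $(0,1)$-forms in the sense of
distributions. We denote by $R_k=(\Ker T_k^*)^\perp$ the closure of
$\db\,\cC_0^\infty(X)$ in $L^2_k$. The forms in $R_k$ are $\db$-closed.

\begin{lemma}\label{basic}
There are a compact set $Q\subset X_c$ and a constant $C_0$, both independent
of $k$, such that
\begin{equation}\label{fund}
\norm{u}_k\leqslant\norm{\db u}_k+\norm{T_k^*u}_k+C_0\norm{\mathbf 1_Q\,u}_0
\end{equation}
for every $(0,1)$-form $u\in\Dom T_k^*$ with $\db u\in L^2_k$.
\end{lemma}

\begin{proof}
Recall Nakano's inequality \cite[Ch.\,VII, \S\S1--2]{De}: on a K\"ahler
manifold, a test form $v$ with values in a hermitian holomorphic line bundle
of curvature $i\Theta$ satisfies
\[
\big([i\Theta,\Lambda_\omega]v,v\big)\leqslant\norm{\db v}^2+\norm{\db^*v}^2 .
\]
Let $v$ be a test $(0,1)$-form, and give the trivial bundle the metric
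$e^{-\psi-k\tau}$. On $X_{c-2}$ its curvature is $-\omega$, and
$[-\omega,\Lambda_\omega]=n-1\geqslant1$ on $(0,1)$-forms. On
$\{\varphi>c-1\}$ we regard $v$ as an $(n,1)$-form with values in $\det TX$,
which changes none of the norms. The curvature is now
$i\Theta=\Ric\omega+\ddb(\psi+k\tau)\geqslant\omega$, so
$[i\Theta,\Lambda_\omega]\geqslant1$ on $(n,1)$-forms. Thus
\begin{equation}\label{nakano}
\norm{v}_k^2\leqslant\norm{\db v}_k^2+\norm{T_k^*v}_k^2
\end{equation}
whenever $v$ is supported in the union of these two disjoint open sets.

Take $\rho\in\cC_0^\infty(X_c)$ equal to $1$ near
$\{c-2\leqslant\varphi\leqslant c-1\}$, and let $Q=\supp\rho$. For a test form
$u$, apply \eqref{nakano} to $v=(1-\rho)u$, where we may assume
$0\leqslant\rho\leqslant1$. The form $\rho u$ and the terms containing $d\rho$
are supported in $Q$, where $\tau=0$. This gives \eqref{fund} for test forms.
Since $\omega$ is complete, they are dense for the norm
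$\norm{u}_k+\norm{\db u}_k+\norm{T_k^*u}_k$
(see \cite{AV} or \cite[Ch.\,VIII, \S\S3--4]{De}).
\end{proof}

On $R_k$ the last term of \eqref{fund} can be removed.

\begin{lemma}\label{uniform}
There is a constant $C$ such that $\norm{u}_k\leqslant C\norm{T_k^*u}_k$ for
all large $k$ and all $u\in R_k\cap\Dom T_k^*$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $k\to\infty$, there are
$u_k\in R_k\cap\Dom T_k^*$ with $\norm{u_k}_k=1$ and $\norm{T_k^*u_k}_k\to0$.
The forms $w_k=e^{-k\tau}u_k$ satisfy
\[
\int_{\{\tau\geqslant\delta\}}\abs{w_k}^2e^{-\psi}\,dV_\omega
\leqslant e^{-k\delta}\qquad\text{for all }\delta\geqslant0 .
\]
Passing to a subsequence, we may assume that $w_k\to w$ weakly in $L^2_0$,
and then $w=0$ on $\{\tau>0\}$. For $g\in\cC_0^\infty(X)$,
\[
\abs{(\db g,w_k)_0}=\abs{(\db g,u_k)_k}
\leqslant\norm{g}_0\,\norm{T_k^*u_k}_k\longrightarrow0,
\]
so $(\db g,w)_0=0$. Because $w$ vanishes where $\tau>0$, this also reads
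$(\db g,w)_k=0$, for every $k$. Thus $w$ is orthogonal to $R_k$ in $L^2_k$, and
\[
0=(u_k,w)_k=(w_k,w)_0\longrightarrow\norm{w}_0^2 .
\]
Hence $w=0$.

On $X_c$ we have $u_k=w_k$, and there neither the norm nor the differential
operator $T_k^*$ depends on $k$. The system $(\db,T_k^*)$ is elliptic,
$\db u_k=0$, and $u_k$, $T_k^*u_k$ are bounded in $L^2$. So $(u_k)$ is bounded
in $W^{1,2}_{\rm loc}(X_c)$. It tends weakly to $0$ on $X_c$, and Rellich's
lemma gives $\norm{\mathbf 1_Q\,u_k}_0\to0$. Now \eqref{fund} contradicts
$\norm{u_k}_k=1$.
\end{proof}

\begin{theorem}\label{runge}
Let $h\in\cC_0^\infty(X)$ be supported in $\{\varphi>t\}$ and holomorphic near
a finite set $S$. Then there are $f_k\in\cO(X)$ which converge to $h$
uniformly on $\{\varphi\leqslant t\}$ and on a neighbourhood of $S$.
\end{theorem}

\begin{proof}
Choose $c>t$ with $\varphi>c$ on $\supp h$. Let $\kappa\leqslant0$ be a
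compactly supported function which is smooth outside $S$ and equals
$\log\abs{z}$ near each point of $S$, in coordinates centred at that point.
For small $\varepsilon>0$ the function $\varphi+\varepsilon\kappa$ is
plurisubharmonic, and it exceeds $c$ on the compact set $\supp\db h$, which
avoids $S$. Let $\eta$ be a smooth convex function, zero on $(-\infty,c]$ and
positive on $(c,\infty)$. Then $\tau=\eta(\varphi+\varepsilon\kappa)$ is
smooth and plurisubharmonic. It vanishes on $X_c$ and near $S$, and it is
positive on $\supp\db h$. For this choice of $\tau$ we have
$\norm{\db h}_k\to0$.

Let $f_k$ be the orthogonal projection of $h$ onto $\Ker T_k$. For large $k$
and $u\in R_k\cap\Dom T_k^*$, Lemma \ref{uniform} gives
\[
\abs{(h-f_k,T_k^*u)_k}=\abs{(\db h,u)_k}
\leqslant C\norm{\db h}_k\norm{T_k^*u}_k .
\]
These $T_k^*u$ fill the range of $T_k^*$, which is dense in $(\Ker T_k)^\perp$.
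Therefore
\[
\norm{h-f_k}_k\leqslant C\norm{\db h}_k\longrightarrow0 .
\]
On $X_c$ and near $S$ the weight is independent of $k$ and $h-f_k$ is
holomorphic, so $h-f_k\to0$ locally uniformly there. In particular $f_k\to0$
uniformly on $\{\varphi=t\}$, and hence on $\{\varphi\leqslant t\}$ by
Lemma \ref{max}\,(iii).
\end{proof}

\begin{corollary}\label{abc}
{\rm(a)} The functions in $\cO(X)$ separate the points of $X$.

{\rm(b)} They provide local coordinates at every point of $X$.

{\rm(c)} If $\varphi(p)>t$, some $f\in\cO(X)$ satisfies $\abs{f(p)}>1$ and
$\abs f\leqslant1$ on $\{\varphi\leqslant t\}$.
\end{corollary}

\begin{proof}
For (a), take $h=1$ near one point and $h=0$ near the other. For (b), let $h$
be each of the local coordinates in turn, multiplied by a cut-off. In both
cases Theorem \ref{runge} applies with $t$ sufficiently negative. For (c),
take $h=2$ near $p$, with support in $\{\varphi>t\}$.
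\end{proof}

\section{The completion}\label{completion}

We now derive Theorem \ref{main} from Corollary \ref{abc} and the following
statement. Fix a regular value $t$ of $\varphi$ and put $M=\{\varphi=t\}$.

\begin{proposition}\label{closure}
For every holomorphic map $G:X\to\C^N$, the set
$V=\overline{G(X_t)}\smallsetminus G(M)$ is an analytic subset of
$\C^N\smallsetminus G(M)$, empty or of pure dimension $n$.
\end{proposition}

We shall use four standard facts. Complex spaces are reduced.
\begin{itemize}
\item[(F1)] A holomorphic map with discrete fibres between spaces of pure
dimension $n$ is open if the target is normal. If it is also injective, it is
an open embedding \cite{GR1}.
\item[(F2)] The normalization $\nu:Y\to V$ is proper with finite fibres. It is
biholomorphic over $\Reg V$, and $\nu^{-1}(\Reg V)$ is dense. A holomorphic
map from a manifold to $V$ lifts to $Y$ if the preimage of $\Sing V$ is
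nowhere dense \cite[Ch.\,8]{GR1}.
\item[(F3)] Bounded holomorphic functions extend across a closed pluripolar
subset of a manifold \cite[Ch.\,I, \S5]{De}, and across the singular set of a
normal space \cite[Ch.\,7]{GR1}.
\item[(F4)] A holomorphically convex space whose compact analytic subsets are
finite is Stein \cite[Ch.\,IV--V]{GR2}.
\end{itemize}

The next lemma supplies the equations of $V$.

\begin{lemma}\label{trace}
Let $F:X\to\C^n$ be holomorphic and let $B$ be an open ball disjoint from
$F(M)$. Put $W_z=F^{-1}(z)\cap X_t$. Then $W_z$ is finite for almost every
$z\in B$, and for each $g\in\cO(X)$ there is a monic polynomial
$P_g\in\cO(B)[\zeta]$ such that
\begin{equation}\label{poly}
P_g(z,\zeta)=\prod_{x\in W_z}\big(\zeta-g(x)\big)
\qquad\text{for almost every }z\in B .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{max}\,(iii), $F$ and $g$ are bounded on every $X_s$. So
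$\varphi+\abs F^2$ also satisfies \eqref{standing}, and it is bounded above on
$X_t$. In this proof $\omega$ and $\theta_j$ are those given by \eqref{metric}
and Lemma \ref{complete} for $\varphi+\abs F^2$. Then $X_t$ has finite volume.
As $\omega\geqslant\ddb\abs F^2$, the map $F$ pulls bounded forms back to
bounded forms.

Let $W=F^{-1}(B)\cap X_t$. The change of variables formula gives
\[
\int_B\#W_z\,dV(z)=\int_WF^*dV<\infty ,
\]
where $dV$ is the euclidean volume form. Hence almost every $W_z$ is finite,
and $\Tr g(z)=\sum_{x\in W_z}g(x)$ defines an integrable function on $B$.

Let $\alpha$ be a test form of bidegree $(n,n-1)$ on $B$. The set
$F^{-1}(\supp\alpha)\cap\{\varphi\leqslant t\}$ is closed in $X$ and contained
in $W$. So the form $\gamma=g\,F^*\alpha$ on $W$ extends by zero to a smooth
form on $X$. For reasons of bidegree, $d\gamma=g\,F^*\db\alpha$ on $W$. Both
$\gamma$ and $d\gamma$ are bounded and supported in $X_t$, hence integrable.
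Since $F$ preserves orientation,
\[
\int_B\Tr g\;\db\alpha=\int_Xd\gamma=\lim_{j\to\infty}\int_X\theta_j\,d\gamma
=-\lim_{j\to\infty}\int_Xd\theta_j\wedge\gamma=0 .
\]
Thus $\Tr g$ agrees almost everywhere with a holomorphic function on $B$.

The function $\Tr1=\#W_z$ takes integer values, so it is almost everywhere
equal to a constant $m$. By Newton's identities, the coefficients of the
product in \eqref{poly} are then universal polynomials in
$\Tr g,\dots,\Tr(g^m)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
Let $p\in\C^N\smallsetminus G(M)$ and $H=\Hom(\C^N,\C^n)$. The map
$M\times H\to\C^n$, $(x,\pi)\mapsto\pi(G(x)-p)$, is a submersion. As
$\dim_\R M=2n-1$, its zero set has real dimension $\dim_\R H-1$ and cannot
project onto $H$. So there are $\pi\in H$ and a ball $B$ around $\pi(p)$ which
misses $F(M)$, where $F=\pi\circ G$. Let $W=F^{-1}(B)\cap X_t$. Then
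$V\cap\pi^{-1}(B)$ is the closure of $G(W)$ in $\pi^{-1}(B)$.

Take a countable dense set $\mathscr L$ of linear forms on $\C^N$ which
contains the coordinates, and define the analytic set
\[
Z=\big\{y\in\pi^{-1}(B):\
P_{\ell\circ G}\big(\pi(y),\ell(y)\big)=0\ \text{ for all }\ell\in\mathscr L\big\}.
\]
The polynomials are monic, so $\pi|_Z$ has finite fibres and
$\dim Z\leqslant n$. Let $Z'$ be the union of the $n$-dimensional irreducible
components of $Z$. The other components project to a null set of $B$. A point
outside a finite set is separated from it by some $\ell\in\mathscr L$.
Therefore \eqref{poly} shows that
\[
Z'\cap\pi^{-1}(z)=Z\cap\pi^{-1}(z)=G(W_z)\qquad\text{for almost every }z\in B .
\]
The maps $F|_W$ and $\pi|_{Z'}$ are open, by Lemma \ref{max}\,(ii) and (F1).
So the points lying over such $z$ are dense in $W$ and in $Z'$. It follows
that $V\cap\pi^{-1}(B)=Z'$.
\end{proof}

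\begin{proof}[Proof of Theorem \ref{main}]
We keep assumption \eqref{standing} in Steps 1--3.

\smallskip
\emph{Step 1. Embedding $X_t$ in a normal space.}
By Corollary \ref{abc}\,(a), (b) and compactness, there is a holomorphic map
$G:X\to\C^N$ which is injective on $\{t-1\leqslant\varphi\leqslant t\}$ and
immersive at each point of this set. By Corollary \ref{abc}\,(c), $M$ is
covered by finitely many sets $\{\abs f>1\}$ with $\abs f\leqslant1$ on
$\{\varphi\leqslant t-1\}$. Add these functions to the components of $G$. Then
\[
E=\overline{G(\{\varphi\leqslant t-1\})}
\]
is disjoint from $G(M)$, and it is compact by Lemma \ref{max}\,(iii).
Consequently
\begin{equation}\label{inj}
x\in M,\quad\varphi(y)\leqslant t,\quad G(x)=G(y)\quad\Longrightarrow\quad x=y .
\end{equation}

Let $V$ be as in Proposition \ref{closure} and let $\nu:Y\to V$ be its
normalization. By \eqref{inj}, $G$ maps $X_t$ into $V$. The image is dense by
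definition, and the fibres are discrete by Lemma \ref{max}\,(ii). So the
preimage of $\Sing V$ has dimension less than $n$. By (F2), $G|_{X_t}$ lifts to
a holomorphic map $\iota:X_t\to Y$ with dense image. By (F1), $\iota$ is open.

To see that $\iota$ is injective, let $A$ be the closure in $X\times X$ of
\[
\{(x,y):\ x\neq y,\ G(x)=G(y)\}.
\]
It is analytic, being a union of irreducible components of $\{G(x)=G(y)\}$. It
has no point with $\max(\varphi(x),\varphi(y))=t$, by \eqref{inj} and because
$G$ is injective near each point of $M$. Thus $A_t=A\cap(X_t\times X_t)$ is
open and closed in $A$. Lemma \ref{max}\,(i), with $u=\varphi(x)+\varphi(y)$,
shows that $A_t$ is discrete. But if $\iota(x)=\iota(y)$ with $x\neq y$, the
openness of $\iota$ makes $(x,y)$ a non-isolated point of $A_t$. So $\iota$ is
injective, and by (F1) it identifies $X_t$ with a dense open subset of $Y$.

\smallskip
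\emph{Step 2. Gluing.}
Glue $X$ and $Y$ along $X_t$. The result is $\widehat X=X\cup K$, where
$K=Y\smallsetminus X_t$. Suppose that $x_j\in X_t$ converges in $Y$ to
$y\in K$. We claim that $\varphi(x_j)\to-\infty$. If not, a subsequence
converges in $X$ to a point $x$ with $\varphi(x)\leqslant t$. Since
$G(x)=\nu(y)\notin G(M)$, we get $x\in X_t$. Then $y=x$, which is absurd.

Setting $\varphi=-\infty$ on $K$ therefore extends $\varphi$ to a continuous
function $\widehat\varphi:\widehat X\to[-\infty,\infty)$. Two points of
$\widehat X$ lie both in $X$, or both in $Y$, or are separated by
$\widehat\varphi$. So $\widehat X$ is Hausdorff, and it is a normal complex
space.

The claim and the density of $X_t$ give $\nu(K)\subset E$. Hence
$\{\widehat\varphi\leqslant t-1\}$ is a closed subset of the compact set
$\nu^{-1}(E)$. As $\varphi$ is proper, all the sets
$\{\widehat\varphi\leqslant s\}$ are compact. Thus $\widehat X$ is a completion
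of $X$.

\smallskip
\emph{Step 3. The completion is Stein.}
The function $\widehat\varphi$ is plurisubharmonic on $\Reg\widehat X$, since
the sub-mean value inequality is trivial at the points of $K$. As $K$ has no
interior, $K\cap\Reg\widehat X$ is a closed pluripolar set. By
Lemma \ref{max}\,(iii) and (F3), every $f\in\cO(X)$ extends holomorphically to
$\widehat X$. Corollary \ref{abc}\,(c) and the density of $X$ now show that
each $\{\widehat\varphi\leqslant s\}$ equals its $\cO(\widehat X)$-hull. So
$\widehat X$ is holomorphically convex.

Let $D\subset\widehat X$ be an irreducible compact analytic set. Holomorphic
functions are constant on $D$, so its open subset $D\cap X$ has at most one
point, by Corollary \ref{abc}\,(a). Hence $D$ is a point or $D\subset K$. In
the second case $\nu$ is constant on $D$, and $D$ is again a point. By (F4),
$\widehat X$ is Stein. Its singular set is an analytic set contained in the
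compact set $K$, so it is finite.

\smallskip
\emph{Step 4. The general case.}
Let $X$, $\varphi$ and $b$ be as in Definition \ref{def}, with $a_0=-\infty$.
Then \eqref{standing} holds on $X_b$, for the function $-\log(b-\varphi)$ if
$b<\infty$ and for $\varphi$ if $b=\infty$. So $X_b$ has a normal Stein
completion $X_b\cup K$ with finitely many singular points. For $b=a$ this is
the second assertion of the theorem. For the first, glue $X_b\cup K$ to $X$
along $X_b$. As in Step 2, $\varphi$ extends continuously by $-\infty$ on $K$,
so the glued space is Hausdorff. The sets $K\cup\{\varphi\leqslant s\}$ are
compact for $s<b$, and hence for all $s<a$ because $\varphi$ is proper.
\end{proof}

\begin{remark}
The decisive use of hyperconcavity is the completeness in
Lemma \ref{complete}. It requires an increasing convex function $\lambda$ with
$\int\sqrt{\lambda''}=\infty$ at the lower endpoint $a_0$. Since $\lambda''$ is
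integrable near $a_0$, the Cauchy--Schwarz inequality rules this out when
$a_0$ is finite. The hypothesis $n\geqslant2$ enters in
Lemma \ref{max}\,(iii) and through the factor $n-1$ in Lemma \ref{basic}.
\end{remark}

\begin{thebibliography}{GR2}

\bibitem[AS]{AS} A. Andreotti and Y.-T. Siu, \emph{Projective embedding of
pseudoconcave spaces}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970),
231--278.

\bibitem[AV]{AV} A. Andreotti and E. Vesentini, \emph{Carleman estimates for
the Laplace--Beltrami equation on complex manifolds}, Publ. Math. IH\'ES
\textbf{25} (1965), 81--130.

\bibitem[BL]{BL} M. Brumberg and J. Leiterer, \emph{On the compactification of
concave ends}, arXiv:0808.4148.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential
geometry}, online book, Institut Fourier, Grenoble, 2012.

\bibitem[Ga]{Ga} M. P. Gaffney, \emph{A special Stokes's theorem for complete
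Riemannian manifolds}, Ann. of Math. (2) \textbf{60} (1954), 140--145.

\bibitem[Gr]{Gr} H. Grauert, \emph{Theory of $q$-convexity and $q$-concavity},
Several Complex Variables VII, Encyclopaedia Math. Sci., vol.~74, Springer,
1994.

\bibitem[GR1]{GR1} H. Grauert and R. Remmert, \emph{Coherent analytic
sheaves}, Grundlehren Math. Wiss., vol.~265, Springer, 1984.

\bibitem[GR2]{GR2} H. Grauert and R. Remmert, \emph{Theory of Stein spaces},
Grundlehren Math. Wiss., vol.~236, Springer, 1979.

\bibitem[HL]{HL} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex
analytic varieties. I}, Ann. of Math. (2) \textbf{102} (1975), 223--290.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[MD]{MD} G. Marinescu and T.-C. Dinh, \emph{On the compactification of
hyperconcave ends and the theorems of Siu--Yau and Nadel}, Invent. Math.
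\textbf{164} (2006), 233--248; arXiv:math/0210485.

\bibitem[Oh]{Oh} T. Ohsawa, \emph{Isomorphism theorems for cohomology groups
of weakly $1$-complete manifolds}, Publ. RIMS Kyoto Univ. \textbf{18} (1982),
191--232.

\bibitem[Ro]{Ro} H. Rossi, \emph{Attaching analytic spaces to an analytic
space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis
(Minneapolis, 1964), Springer, 1965, 242--256.

\bibitem[Si]{Si} N. Sibony, \emph{Quelques probl\`emes de prolongement de
courants en analyse complexe}, Duke Math. J. \textbf{52} (1985), 157--197.

\bibitem[SY]{SY} Y.-T. Siu and S.-T. Yau, \emph{Compactification of negatively
curved complete K\"ahler manifolds of finite volume}, Seminar on Differential
Geometry, Ann. of Math. Stud., vol.~102, Princeton Univ. Press, 1982, 363--380.

\end{thebibliography}
\end{document}
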